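\documentclass[12pt]{amsart}
\usepackage{microtype,amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\title[The sum of proper divisors modulo large primes]{The exact range of mean-square equidistribution mod $p$ of the sum of proper divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand\phi\varphi
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
Let $s(n)=\sigma(n)-n$. Lebowitz-Lockard, Pollack, and Singha Roy showed that the values $s(n)$, for composite $n\le x$, are equidistributed modulo primes $p\le(\log x)^A$, and they asked for the true range of uniformity. We determine this range exactly when the error is measured in mean square over the residue classes and a fixed set of primes of relative density zero is discarded. Equidistribution then holds if and only if $p=o(\sqrt{x}(\log x)^4)$. At and beyond this threshold we give an asymptotic formula for the variance. We also find an asymptotic formula for the number of solutions of $s(m)=s(n)$ in composite $m,n\le x$.
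\end{abstract}
\maketitle

\section{Introduction}

Write $s(n)=\sigma(n)-n$ for the \textsf{sum of the proper divisors} of $n$. For a prime $p$, let $N(x;p,a)$ count the composite $n\le x$ with $s(n)\equiv a\pmod p$. (Prime inputs are left out because they all have $s(n)=1$.) Our subject is how large $p$ may be before the approximation $N(x;p,a)\approx x/p$ breaks down.

Lebowitz-Lockard, Pollack, and Singha Roy \cite[Theorem 1.3]{LPS} proved that for each fixed $A$, as $x\to\infty$,
\begin{equation}\label{eq:LPS}
N(x;p,a)\sim x/p\qquad\text{uniformly in $a$ and in $p\le(\log x)^A$}.
\end{equation}
The restriction on $p$ comes from the Siegel--Walfisz theorem. They also observed that products of two primes spoil the asymptotic for some $a$ once $p\ge\sqrt x(\log x)^3$, and they asked what the correct range should be, even heuristically. For larger moduli there are estimates for how often $s(n)$ is divisible by a given integer \cite{Pollack,PT}, but we know of no published result on equidistribution among all the classes.

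We answer the question in the mean-square sense familiar from the Barban--Davenport--Halberstam theorem. Put
\[
V(x;p)=\frac1p\sum_{a\bmod p}\left(\frac{N(x;p,a)}{x/p}-1\right)^2,
\]
and say that $s$ is \textsf{equidistributed in mean square} when $V(x;p)\to0$. In that case $N(x;p,a)\sim x/p$ for all but $o(p)$ classes $a$. Let
\[
C=\frac{64}{3}\prod_{q\text{ prime}}\left(1+\frac1{(q-1)^3}\right)\approx 49.1.
\]

\begin{thm}\label{thm:main}
There is a set of primes $\cP$, omitting only $O_A(Q/(\log Q)^A)$ primes up to $Q$ for every $A>0$, with the following property. As $x\to\infty$,
\begin{equation}\label{eq:main}
V(x;p)=(C+o(1))\frac{p}{\sqrt x(\log x)^4}+o(1),
\end{equation}
uniformly for all $p\in\cP$. The lower bound contained in \eqref{eq:main} holds uniformly for all primes $p$.
\end{thm}

The set $\cP$ does not depend on $x$, and no relation between $p$ and $x$ is assumed. Thus for $p\in\cP$, equidistribution in mean square holds if and only if
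\[
p=o\big(\sqrt x(\log x)^4\big).
\]
This range extends slightly past the point where \eqref{eq:LPS} is known to fail, because the excess found in \cite{LPS} is concentrated in only about $\sqrt x$ classes.

Behind Theorem \ref{thm:main} is the fact that products of two primes are the only obstruction near $\sqrt x$. Let $\cT(x)$ be the set of $n\le x$ with at least three prime factors, counted with multiplicity. For a finite set $\cN$ of positive integers, define $D_p(\cN)\ge0$ by
\[
D_p(\cN)^2=p\sum_{a\bmod p}\left(\#\{n\in\cN: s(n)\equiv a\ (\mathrm{mod}\ p)\}-\frac{\#\cN}{p}\right)^2 .
\]
Then $D_p(\cN)/\#\cN$ is the root-mean-square relative error over the classes mod $p$.

\begin{thm}\label{thm:BDH}
Fix $A>0$. For all $x\ge3$ and $Q\ge1$,
\[
\sum_{Q<p\le2Q}D_p(\cT(x))\ll_A Q^{1/2}x(\log x)^2+\frac{Qx+Q^{3/2}x^{3/4}}{(\log x)^A}.
\]
\end{thm}

This estimate remains nontrivial when $Q$ exceeds $\sqrt x$ by any fixed power of $\log x$. To prove it we need to know how often $s$ repeats a value.

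\begin{thm}\label{thm:energy}
As $x\to\infty$, the number of ordered pairs of composite $m,n\le x$ with $s(m)=s(n)$ is
\[
\sim C\frac{x^{3/2}}{(\log x)^4}.
\]
For every $A>0$, only $O_A(x^{3/2}/(\log x)^A)$ of these pairs have $m,n\in\cT(x)$.
\end{thm}

For comparison, Pollack, Pomerance, and Thompson \cite[\S4]{PPT} showed that each integer has at most $x^{3/5+o(1)}$ composite preimages up to $x$, which bounds the number of pairs by $x^{8/5+o(1)}$. Building on Booker \cite{Booker}, they also showed that a set of $x^{1/2+o(1)}$ integers has only $o(x)$ preimages up to $x$.

The proofs rest on the identity
\[
s(mk)=\sigma(m)\sigma(k)-mk\qquad(\gcd(m,k)=1),
\]
which presents $s(mk)$ as a projection of the point $(k,\sigma(k))$ in a direction determined by $m$. For $p$ somewhat below $\sqrt x$, we average over all directions mod $p$. This is a finite-field form of Kaufman's projection argument \cite{Kaufman} (compare \cite{HI}). For larger $p$, the large sieve reduces matters to counting repeated values, and here we use incidences between points and lines. That viewpoint was applied to the equation $n-\phi(n)=c$ by Semchankau \cite{Semchankau}. The Szemer\'edi--Trotter theorem gives a bound of $x^{3/2}(\log x)^{O(1)}$, which just fails to suffice. To gain more, we show that a set of about $\sqrt x$ popular values would have too much additive structure. This use of the Balog--Szemer\'edi--Gowers theorem is modeled on Bourgain's work on the Kakeya problem \cite{Bourgain}.

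Theorem \ref{thm:main} falls short of a full extension of \eqref{eq:LPS} in two ways: it discards some primes, and it averages over $a$. We have not been able to remove either restriction. An asymptotic in every class, for primes as large as $x^{1/2-\epsilon}$, would replace the exponent $3/5$ above by $1/2$. That bound is conjectured in \cite{PPT}.

\subsection*{Notation and conventions}
The letters $p,q,P$ always denote primes. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P^+(1)=1$. As usual, $\Omega(n)$ counts prime factors with multiplicity, $\tau(n)$ counts divisors, $e(\theta)=e^{2\pi i\theta}$, and $\log_k$ is the $k$-fold logarithm. Implied constants are absolute except as shown by subscripts. We often use that $s(n)\le n\log n$, and that a nonzero integer of size $x^{O(1)}$ has $O(\log x)$ prime factors.

\section{Preparation}

Let $E(\cN)$ count the ordered pairs $m,n\in\cN$ with $s(m)=s(n)$, and let $E_p(\cN)$ count those with $s(m)\equiv s(n)\pmod p$. Expanding the square and using orthogonality,
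\begin{equation}\label{eq:parseval}
D_p(\cN)^2=pE_p(\cN)-(\#\cN)^2=\sum_{t=1}^{p-1}\bigg|\sum_{n\in\cN}e(ts(n)/p)\bigg|^2 .
\end{equation}
If $\cN$ is the disjoint union of $\cN_1$ and $\cN_2$, the triangle inequality in $\ell^2$ gives $|D_p(\cN)-D_p(\cN_1)|\le D_p(\cN_2)$. The same holds with $E^{1/2}$ in place of $D_p$.

We now record the results needed from the literature, starting with the large sieve \cite[Theorem 7.11]{IK}.

\begin{lem}\label{lem:LS}
For $H,Q\ge1$ and any complex numbers $c_h$,
\[
\sum_{p\le Q}\sum_{t=1}^{p-1}\bigg|\sum_{1\le h\le H}c_he(th/p)\bigg|^2\le(H+Q^2)\sum_{1\le h\le H}|c_h|^2 .
\]
\end{lem}

Next come the Szemer\'edi--Trotter theorem \cite{ST} and the Balog--Szemer\'edi--Gowers theorem, the latter as stated in \cite[Theorem 1.1]{RS}.

\begin{lem}\label{lem:ST}
The number of incidences between $I$ points and $J$ lines in $\mathbb{R}^2$ is $O((IJ)^{2/3}+I+J)$.
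\end{lem}

\begin{lem}\label{lem:BSG}
Let $\cA\subset\mathbb{Z}$ be finite and nonempty, and let $\kappa\ge1$. If $h_1+h_2=h_3+h_4$ has at least $(\#\cA)^3/\kappa$ solutions in $\cA$, then some $\cB\subseteq\cA$ satisfies $\#\cB\gg\#\cA/\kappa$ and $\#(\cB-\cB)\ll\kappa^4\#\cB$.
\end{lem}

\begin{lem}\label{lem:wirsing}
For $x\ge3$, each rational number equals $\sigma(m)/m$ for at most $\exp(O(\log x/\log_2x))$ integers $m\le x$, and for at most one squarefree $m$.
\end{lem}

\begin{proof}
The first assertion is Wirsing's theorem \cite{Wirsing}. Suppose that $\sigma(m)/m=\sigma(m')/m'$ with $m,m'$ squarefree. After cancelling common primes we may assume $\gcd(m,m')=1$, so that $m\mid\sigma(m)$ and $m'\mid\sigma(m')$. If $m>1$, then $P^+(m)$ divides $q+1$ for a smaller prime $q\mid m$, which forces $m=6$. Hence $m,m'\in\{1,6\}$. The ratios for $1$ and $6$ differ, so $m=m'$.
\end{proof}

The following count is accessible to the classical circle method.

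\begin{lem}\label{lem:circle}
Fix a bounded, Jordan measurable set $\cR\subset\{(t,u,u'):0<u,u'<t\}$. As $X\to\infty$, the number of integer points $(h,q,q')\in X\cR$ for which $q,q',h-q,h-q'$ are all prime is
\[
\bigg(\operatorname{vol}(\cR)\prod_p\Big(1+\frac1{(p-1)^3}\Big)+o(1)\bigg)\frac{X^3}{(\log X)^4}.
\]
\end{lem}

For boxes this is a case of \cite[Corollary 1.7]{GT}, the local factor being
\[
\Big(\frac p{p-1}\Big)^4\cdot\frac{(p-1)^2+(p-1)(p-2)^2}{p^3}=1+\frac1{(p-1)^3}.
\]
A general $\cR$ is handled by approximating from inside and outside with boxes.

Finally, we set aside some inconvenient inputs. For large $x$, put
\[
L=x^{\sqrt{\log_3x}/\log_2x}.
\]
Any quantity bounded by $\exp(O(\log x/\log_2x))$ is at most $L^{o(1)}$. This applies to $\log x$, to $\tau(n)$ for $n\le x^2$, and to the bound in Lemma \ref{lem:wirsing}. Let $n^\sharp$ be the largest divisor of $n$ free of primes up to $L$, and let
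\[
\cG=\{n\in\cT(x): n^\sharp\text{ is squarefree and }n^\sharp>\sqrt x\}.
\]

\begin{lem}\label{lem:anatomy}
For every $A>0$, we have $\#(\cT(x)\setminus\cG)\ll_A x/(\log x)^A$.
\end{lem}

\begin{proof}
There are $O(x/L)$ integers $n\le x$ with $n^\sharp$ not squarefree. If $n>x^{3/4}$ and $n^\sharp\le\sqrt x$, then $n$ has a divisor $d>x^{1/4}$ with $P^+(d)\le L$. Let $x^{1/4}\le X\le2x$ and $u=\log X/\log L$. By \cite[Corollary, p.\ 15]{CEP}, the number of $d\le X$ with $P^+(d)\le L$ is $X\exp(-(1+o(1))u\log u)$. Here $u\log u\gg\log_2x\sqrt{\log_3x}$. Summing $x/d$ over dyadic ranges of $d$ finishes the proof.
\end{proof}

\section{The threshold for equidistribution: Proof of Theorem \ref{thm:main}}

In this section we assume Theorems \ref{thm:BDH} and \ref{thm:energy}, which are proved in \S\ref{sec:BDH} and \S\ref{sec:energy}. Write
\[
\lambda=\frac{p}{\sqrt x(\log x)^4},\qquad \cS=\{qP\le x: q<P\}.
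\]
Recall that $\#\cS=o(x)$ and that $s(qP)=q+P+1$. The first lemma uses neither of the assumed theorems.

\begin{lem}\label{lem:semi}
As $x\to\infty$, we have $E(\cS)\sim Cx^{3/2}/(\log x)^4$. Moreover, uniformly for all primes $p$,
\[
D_p(\cS)/x=\sqrt{C\lambda}+o(1+\sqrt\lambda).
\]
\end{lem}

\begin{proof}
Let $g(h)$ count the $qP\in\cS$ with $q+P=h$, so that $E(\cS)=\sum_hg(h)^2$. Any such $q$ is at most $2x/h$, and so $g(h)\le 2x/h$. When $h\le x^{2/3}$, the upper bound sieve \cite[Theorem 3.12]{HR} improves this to $g(h)\ll x/(\phi(h)(\log x)^2)$. Since $\sum_{h>H}\phi(h)^{-2}\ll1/H$, we find that uniformly for $T\ge1$,
\begin{equation}\label{eq:tail}
\sum_{h>T\sqrt x}g(h)^2\ll\frac{x^{3/2}}{T(\log x)^4}+x^{4/3}.
\end{equation}

Write $h=t\sqrt x$ and $q=u\sqrt x$. The conditions $q<P$ and $qP\le x$ confine $u$ to an interval with endpoints $0$ and $w(t)$. Here $w(t)=t/2$ for $t\le2$, while for $t>2$ it is the root in $(0,1)$ of $w+1/w=t$. We have
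\[
\int_0^\infty w(t)^2\,dt=\int_0^2\frac{t^2}4\,dt+\int_0^1(1-w^2)\,dw=\frac43 .
\]
For fixed $T$, evaluate $\sum_{h\le T\sqrt x}g(h)^2$ by Lemma \ref{lem:circle} with $X=\sqrt x$; the volume is $\int_0^Tw(t)^2\,dt$. Letting $T\to\infty$ and using \eqref{eq:tail} gives the first assertion, since $2^4\cdot\frac43=\frac{64}3$.

Now split $\cS$ into $\cS'$ and $\cS''$, according as $q+P\le p$ or $q+P>p$. By \eqref{eq:parseval},
\[
D_p(\cS')^2=p\sum_{h\le p}g(h)^2-(\#\cS')^2=\big((C+o(1))\lambda+o(1)\big)x^2 .
\]
For $p\ge\sqrt x\log x$, the last step follows from the first assertion and \eqref{eq:tail}. For smaller $p$, both sides are $o(x^2)$.

It remains to show that $D_p(\cS'')=o(x)$. If $qP\in\cS''$, then $P>p/2$, and so $q<Y:=2x/p$. Given $q$, the class of $s(qP)$ mod $p$ determines that of $P$. By the Brun--Titchmarsh inequality (or trivially, if $x/q<2p$), each class receives
\[
\ll\frac xp\sum_{q<Y}\frac1{q\log(2Y/q)}\ll\frac xp
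\]
elements of $\cS''$. The sum on $q$ is bounded by splitting it at $\sqrt Y$ and applying Mertens' theorem. Hence $D_p(\cS'')^2\le pE_p(\cS'')\ll x\,\#\cS=o(x^2)$.
\end{proof}

We next construct $\cP$. For $j\ge2$, let $x_j=e^{\sqrt j}$. Call $p$ \textsf{bad for $j$} if
\[
(\log x_j)^{20}\le p\le x_j^2\qquad\text{and}\qquad D_p(\cT(x_j))>\frac{x_j+p^{1/2}x_j^{3/4}}{(\log x_j)^3}.
\]
Let $\cP$ consist of the primes that are bad for no $j$.

Fix $A>5$ and let $Q$ be large. By Theorem \ref{thm:BDH}, the number of $p\in(Q,2Q]$ that are bad for a given $j$ is $\ll_A Q^{1/2}j^{5/2}+Qj^{-(A-3)/2}$. Only $j$ with $\frac14(\log Q)^2\le j\le(2Q)^{1/10}$ can contribute. So the number of $p\in(Q,2Q]$ outside $\cP$ is
\[
\ll_A Q^{17/20}+Q/(\log Q)^{A-5}.
\]
As $A$ is arbitrary, summing over dyadic intervals shows that $\cP$ omits as few primes as claimed.

\begin{proof}[Proof of Theorem \ref{thm:main}]
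Let $p\in\cP$, and choose $j$ with $x_{j-1}<x\le x_j$. Note that $x_j\sim x$. If $p<(\log x_j)^{20}$, then \eqref{eq:main} follows from \eqref{eq:LPS}. So assume that $p\ge(\log x_j)^{20}$. Then
\[
D_p(\cT(x_j))\ll\frac{x+p^{1/2}x^{3/4}}{(\log x)^3}=o\big(x(1+\sqrt\lambda)\big).
\]
For $p\le x_j^2$ this holds because $p\in\cP$. For larger $p$ we have $E_p(\cT(x_j))=E(\cT(x_j))$, and it follows from \eqref{eq:parseval} and Theorem \ref{thm:energy}. Since $E_p(\cT(x))\le E_p(\cT(x_j))$, another application of \eqref{eq:parseval} gives
\[
D_p(\cT(x))^2\le D_p(\cT(x_j))^2+(\#\cT(x_j))^2-(\#\cT(x))^2=o\big(x^2(1+\lambda)\big).
\]

The set $\cC$ of composite $n\le x$ is the disjoint union of $\cS$, $\cT(x)$, and the set of prime squares up to $x$. As $s(q^2)=q+1$, the last set has $D_p^2\le p\sqrt x+x$. Lemma \ref{lem:semi} now yields
\[
D_p(\cC)/x=\sqrt{C\lambda}+o(1+\sqrt\lambda).
\]
This proves \eqref{eq:main}, because $x^2V(x;p)=D_p(\cC)^2+(x-\#\cC)^2$ and $\#\cC\sim x$.

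Finally, let $p$ be any prime, and let $g_a$ count the $n\in\cS$ with $s(n)\equiv a\pmod p$. Since $N(x;p,a)\ge g_a\ge0$, we have $(N(x;p,a)-x/p)^2\ge g_a^2-2g_ax/p$. Summing on $a$,
\[
V(x;p)\ge\frac{pE(\cS)}{x^2}-\frac{2\,\#\cS}{x}=(C+o(1))\lambda-o(1).\qedhere
\]
\end{proof}

\section{Inputs with at least three prime factors: Proof of Theorem \ref{thm:BDH}}\label{sec:BDH}

We use Theorem \ref{thm:energy} together with the following stronger estimate for $\cG$. Both are proved in \S\ref{sec:energy}, independently of the present section.

\begin{prop}\label{prop:key}
There is an absolute constant $\delta\in(0,1)$ such that $E(\cG)\le x^{3/2}L^{-\delta}$ for all large $x$.
\end{prop}

We may assume that $x$ is large. In this section, every sum on $p$ runs over $Q<p\le2Q$. Put
\[
R=L^{\delta/4},
\]
which eventually exceeds any fixed power of $\log x$.

First consider $\cN=\cT(x)\setminus\cG$. A pair with $s(m)\ne s(n)$ is counted by $E_p(\cN)$ for only $O(\log x)$ primes $p$. So by \eqref{eq:parseval} and Cauchy--Schwarz,
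\[
\sum_pD_p(\cN)\ll Q\Big(\sum_pE_p(\cN)\Big)^{1/2}\ll Q^{3/2}E(\cT(x))^{1/2}+Q\,\#\cN\log x .
\]
This is acceptable by Theorem \ref{thm:energy} and Lemma \ref{lem:anatomy}. It remains to bound $\sum_pD_p(\cG)$.

\subsection{Large moduli}
Suppose that $Q>\sqrt x/R^2$. Apply Lemma \ref{lem:LS} with $c_h=\#\{n\in\cG:s(n)=h\}$ and $H=x\log x$. Proposition \ref{prop:key} says that $\sum c_h^2\le x^{3/2}R^{-4}$. By Cauchy--Schwarz,
\[
\sum_pD_p(\cG)\ll Q^{1/2}(x\log x+Q^2)^{1/2}\frac{x^{3/4}}{R^2}\ll\frac{Qx\log x}{R}+\frac{Q^{3/2}x^{3/4}}{R^2},
\]
as required.

From now on we assume that $Q\le\sqrt x/R^2$. Put $Z=QR$, and split $\cG$ into $\cG'$ and $\cG''$ according as $P^+(n)>Z$ or $P^+(n)\le Z$.

\subsection{Inputs with a prime factor exceeding $Z$}
Write $n\in\cG'$ as $mP$, where $P=P^+(n)$. Then $P\nmid m$, $1<m\le x/Z$, and
\begin{equation}\label{eq:linear}
s(mP)=Ps(m)+\sigma(m).
\end{equation}
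Let $\cG'_m$ be the part of $\cG'$ with a given $m$. If $p\nmid s(m)$, multiplication by $s(m)$ permutes the nonzero classes mod $p$, so that
\[
D_p(\cG'_m)^2=\sum_{t=1}^{p-1}\bigg|\sum_{P:\,mP\in\cG'_m}e(tP/p)\bigg|^2 .
\]
By Lemma \ref{lem:LS}, the sum of the right side over $p$ is $\ll(x/m+Q^2)x/m$. Since $s(m)>0$, only $O(\log x)$ primes divide $s(m)$. For these we use the trivial bound $D_p(\cG'_m)\le p^{1/2}x/m$. Altogether,
\[
\sum_pD_p(\cG')\ll Q^{1/2}\sum_{m\le x/Z}\left(\frac{x\log x}{m}+Q\sqrt{\frac xm}\right)\ll Q^{1/2}x(\log x)^2+\frac{Qx}{R^{1/2}},
\]
which is acceptable.

\subsection{Inputs with no prime factor exceeding $Z$}
We may suppose that $\cG''$ is nonempty. Then $Z>L$, and so $Q>L/R\ge R$. The next lemma is the averaging over directions mentioned in the introduction.

\begin{lem}\label{lem:bilinear}
Let $\cK$ be a finite set of positive integers, let $M\ge1$, and let $|\alpha_m|,|\beta_k|\le1$. Put
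\begin{align*}
U_p&=\#\{m,m'\le M:\sigma(m)m'\equiv\sigma(m')m\ (\mathrm{mod}\ p)\},\\
W_p&=\#\{k,k'\in\cK:k\equiv k'\text{ and }\sigma(k)\equiv\sigma(k')\ (\mathrm{mod}\ p)\}.
\end{align*}
Then
\[
\Bigg(\sum_{t=1}^{p-1}\bigg|\sum_{\substack{m\le M\\k\in\cK}}\alpha_m\beta_k\,e\Big(\frac{t(\sigma(m)\sigma(k)-mk)}p\Big)\bigg|^2\Bigg)^{1/2}\le p\sqrt{U_pW_p}+\frac{M\,\#\cK}{\sqrt p}.
\]
\end{lem}

\begin{proof}
The $m$ divisible by $p$ contribute at most the final term. Let $\nu(\theta)$ count the remaining $m$ with $\sigma(m)\equiv\theta m\pmod p$, so that $\sum_\theta\nu(\theta)^2\le U_p$. Put
\[
F(u,v)=\sum_{k\in\cK}\beta_k\,e\Big(\frac{v\sigma(k)-uk}p\Big),\qquad G(\theta)=\sum_{t=1}^{p-1}|F(t,t\theta)|^2 .
\]
If $m$ is counted by $\nu(\theta)$, then $\sum_{t=1}^{p-1}|F(tm,t\sigma(m))|^2=G(\theta)$. By the triangle inequality, the $m$ coprime to $p$ contribute at most
\[
\sum_{\theta\bmod p}\nu(\theta)G(\theta)^{1/2}\le U_p^{1/2}\Big(\sum_{\theta\bmod p}G(\theta)\Big)^{1/2}.
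\]
The pairs $(t,t\theta)$ with $t\not\equiv0$ are distinct mod $p$. So orthogonality gives $\sum_\theta G(\theta)\le\sum_{u,v\bmod p}|F(u,v)|^2\le p^2W_p$.
\end{proof}

Take $n\in\cG''$. Multiply together its prime factors in decreasing order until the product first exceeds $Z$, and call the result $k$. Since $n^\sharp>\sqrt x\ge Z$, we have $k\mid n^\sharp$. Thus
\begin{equation}\label{eq:kshape}
\text{$k$ is squarefree, its primes lie in $(L,Z]$, and }\ k/P^-(k)\le Z<k .
\end{equation}
Writing $n=mk$ identifies $\cG''$ with the set of pairs $(m,k)$ for which \eqref{eq:kshape} holds, $m^\sharp$ is squarefree, and
\begin{equation}\label{eq:cross}
P^+(m)<P^-(k),\qquad k\le x/m,\qquad k>\sqrt x/m^\sharp,\qquad\Omega(k)\ge3-\Omega(m).
\end{equation}
For these pairs, $s(n)=\sigma(m)\sigma(k)-mk$.

Write $k=Pv$, where $P=P^-(k)$. Both $P$ and $v$ lie in $(L,Z]$. We divide $\cG''$ into $O((\log x)^2)$ pieces on which $y<P\le2y$ and $z<v\le2z$, with $y,z$ of the form $2^jL$, $j\ge0$. Fix a nonempty piece. Let $\cK$ be the set of $k$ satisfying \eqref{eq:kshape} with $P,v$ in these ranges, and put $K=yz$ and $M=x/K$. Then $m\le M$, each $k\in\cK$ is at most $4K$, and
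\begin{equation}\label{eq:sizes}
L\le y,z\le Z,\qquad K>Z/4 .
\end{equation}

Each condition in \eqref{eq:cross} can be written as $f(m)\le g(k)$, where $f$ and $g$ take integer values of size $O(x)$. For a suitable integer $N\ll x$, its indicator function is
\[
\int_0^1e(\theta g(k))\,e(-\theta f(m))\sum_{j=0}^{N}e(-j\theta)\,d\theta,
\]
and the sum on $j$ has $L^1$ norm $O(\log x)$. Insert these four integrals into \eqref{eq:parseval} and apply Lemma \ref{lem:bilinear}. By Minkowski's inequality and Cauchy--Schwarz, our piece contributes to $\sum_pD_p(\cG'')$ an amount
\begin{equation}\label{eq:piece}
\ll(\log x)^4\bigg(Q\Big(\sum_pU_p\Big)^{1/2}\Big(\sum_pW_p\Big)^{1/2}+Q^{1/2}x\bigg).
\end{equation}

By Lemma \ref{lem:wirsing}, at most $ML^{o(1)}$ pairs $m,m'\le M$ have $\sigma(m)m'=\sigma(m')m$. Every other pair is counted by $U_p$ for $O(\log x)$ primes. Hence
\begin{equation}\label{eq:U}
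\sum_pU_p\le L^{o(1)}(QM+M^2).
\end{equation}
We claim that
\begin{equation}\label{eq:W}
\sum_pW_p\ll KH\log x,\qquad\text{where}\quad H:=Q+y+z+K/Q .
\end{equation}

The left side counts triples $(p,k,k')$. There are $O(QK)$ with $k=k'$. There are $O(K^2/Q)$ with $p\mid k$, since then $p\mid k'$ as well. For the others, write $k=Pv$ and $k'=P'v'$ as above. We eliminate $P$, in the manner of Ekedahl's sieve \cite{Ekedahl}. The identity $\sigma(v)k-v\sigma(k)+v\sigma(v)=0$ and the congruences defining $W_p$ show that $p$ divides
\begin{align*}
\Phi&:=\sigma(v)k'-v\sigma(k')+v\sigma(v)\\
&\phantom{:}=P'\big(\sigma(v)v'-v\sigma(v')\big)+v\big(\sigma(v)-\sigma(v')\big).
\end{align*}

Suppose that $\Phi\ne0$. There are $O(zK)$ choices of $(v,k')$, and each leaves $O(\log x)$ choices of $p$. The congruence $Pv\equiv k'\pmod p$ then leaves $O(1+y/Q)$ choices of $P$. The total is $\ll K(z+K/Q)\log x$.

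Suppose that $\Phi=0$. There are $O(Ky)$ pairs $(k,k')$ with $v=v'$. If $v\ne v'$, the coefficient of $P'$ in $\Phi$ is nonzero, by the squarefree case of Lemma \ref{lem:wirsing}. Then $v$ and $v'$ determine $P'$, which leaves $O(Kz)$ pairs $(k,k')$. In both cases $p$ divides the nonzero integer $k-k'$, so each pair has $O(\log x)$ choices of $p$. This proves \eqref{eq:W}.

From \eqref{eq:sizes} we have $K\le Z^2$, and so $H\ll QR^2$. We also have $Q<4K/R$, $\max\{y,z\}\le K/L$, and $Q\ge R$, and so $H\ll K/R$. Since $MK=x$ and $Q\le\sqrt x/R^2$, the bounds \eqref{eq:U} and \eqref{eq:W} give
\[
\sum_pU_p\cdot\sum_pW_p\le L^{o(1)}\Big(QxH+\frac{x^2H}{K}\Big)\le L^{o(1)}\Big(xQ^2R^2+\frac{x^2}R\Big)\le L^{o(1)}\frac{x^2}R .
\]
Put this into \eqref{eq:piece} and sum over the pieces. We obtain $\sum_pD_p(\cG'')\le QxR^{-1/2}L^{o(1)}$, which completes the proof of Theorem \ref{thm:BDH}.

\section{Repeated values of $s(n)$: Proofs of Proposition \ref{prop:key} and Theorem \ref{thm:energy}}\label{sec:energy}

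\subsection{An incidence bound}

\begin{lem}\label{lem:preimage}
Let $x\ge2$, and let $\cA$ be a set of $J$ integers. The number of composite $n\le x$ with $s(n)\in\cA$ is $O((xJ)^{2/3}\log x)$.
\end{lem}

\begin{proof}
Assume $J\ge1$. Write $n=cn'$, where $c$ is squarefull and $n'$ is squarefree and coprime to $c$. The sum of $c^{-2/3}$ over squarefull $c$ converges. So it is enough to fix $c$, put $X=x/c$, and show that there are $O((XJ)^{2/3}\log x)$ choices for $n'\le X$. This is trivial if $J\ge X^{1/2}$. We therefore assume $J<X^{1/2}$, so that $X^{1/2}J\le(XJ)^{2/3}$. We may also assume $n'>X^{2/3}$.

Suppose that $n'=mP$ with $P>X^{1/2}$. Since $n$ is composite, $s(cm)>0$. By \eqref{eq:linear}, the values of $m$ and $s(n)$ determine $P$. This case gives at most $X^{1/2}J$ choices.

Otherwise, $n'$ has a divisor in $[X^{1/3},X^{2/3}]$. Indeed, either one of its primes lies in that interval, or we may multiply its primes together until the product first reaches $X^{1/3}$. Hence $n'=mk$, where $m\le k\le X^{2/3}$. Restrict $m$ to $[M,2M)$, where $M\le X^{1/2}$ is a power of $2$. If $s(n)=a$, then the point $(k,\sigma(k))$ lies on the line
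\[
\{(u,v):\sigma(cm)v-cmu=a\}.
\]
By Lemma \ref{lem:wirsing}, the slope determines the squarefree integer $m$. So different $n'$ give different incidences. There are at most $\min\{X/M,X^{2/3}\}$ points and at most $MJ$ lines. Lemma \ref{lem:ST} bounds the number of incidences by
\[
O\big((XJ)^{2/3}+X^{2/3}+X^{1/2}J\big)=O\big((XJ)^{2/3}\big).
\]
Now sum on $M$.
\end{proof}

Let $\cN$ be any set of composite numbers up to $x$. For $\rho=1,2,4,\dots$, let $\cA_\rho$ be the set of integers having at least $\rho$, but fewer than $2\rho$, preimages in $\cN$. Then
\begin{equation}\label{eq:levels}
E(\cN)\le4\sum_\rho\rho^2\#\cA_\rho,\qquad\rho\,\#\cA_\rho\le\#\cN,\qquad\rho^3\#\cA_\rho\ll x^2(\log x)^3,
\end{equation}
the last bound coming from Lemma \ref{lem:preimage}. Taking the geometric mean of the last two bounds and summing over the $O(\log x)$ relevant $\rho$,
\begin{equation}\label{eq:thin}
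E(\cN)\ll x(\#\cN)^{1/2}(\log x)^3 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:key}}
For $y=L,2L,4L,\dots$, let $\cG_y$ be the set of $n\in\cG$ with $y<P^+(n)\le2y$. We show that for a small absolute constant $\eta>0$ and all large $x$,
\begin{equation}\label{eq:goal}
E(\cG_y)\le x^{3/2}y^{-\eta}.
\end{equation}
The proposition then follows, with $\delta=\eta/2$, from the triangle inequality for $E^{1/2}$.

Suppose that \eqref{eq:goal} fails. We write $X\preceq Y$, or $Y\succeq X$, if $X\le y^{c\eta}Y$ for an absolute constant $c$, once $x$ is large in terms of $\eta$. Since $y\ge L$, we have $\log x\preceq1$, and $\tau(h)\preceq1$ for $1\le h\le x^2$.

Apply \eqref{eq:levels} with $\cN=\cG_y$. For some $\rho$, the set $\cA=\cA_\rho$ satisfies
\[
\rho^2\#\cA\succeq x^{3/2},\qquad\rho\,\#\cA\le x,\qquad\rho^3\#\cA\preceq x^2 .
\]
It follows that
\begin{equation}\label{eq:critical}
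\sqrt x\preceq\rho\preceq\sqrt x\qquad\text{and}\qquad\sqrt x\preceq\#\cA\preceq\sqrt x .
\end{equation}

Put $K=x/y$. Each $n\in\cG_y$ has the form $Pk$, where $y<P\le2y$, $P>P^+(k)$, and $k\le K$. Since $\Omega(n)\ge3$, \emph{the integer $k$ is composite}.

The following observation will be used twice. Let $\cB\subseteq\cA$, with $\#\cB\succeq\sqrt x$. Let $\cQ_k$ be the set of primes $P>P^+(k)$ with $Pk\in\cG_y$ and $s(Pk)\in\cB$. Define $\beta\le 1$ by $\sum_k\#\cQ_k=\beta x$. Then $\beta x\ge\rho\,\#\cB$, so that $\beta\succeq1$. Call $k$ \textsf{rich for $\cB$} if $\#\cQ_k\ge\beta y/2$. The other $k$ contribute at most $\beta x/2$ to the sum, and always $\#\cQ_k\le2y$. So there are at least $\beta K/4\succeq K$ rich values of $k$.

\emph{Step 1: $\cA$ contains many additive quadruples.} Take $\cB=\cA$, and put $T=\lceil24/\beta\rceil\preceq1$. If $\eta$ is small, then $T\le y$. We average over short progressions, following Varnavides \cite{Varnavides}.

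Fix a rich $k$ and a positive integer $d\le y/T$. The integers in $[1,2y]$ are covered by at most $3y/(dT)$ disjoint blocks of $dT$ consecutive integers. Hence they are covered by at most $3y/T$ disjoint progressions of length $T$ and difference $d$. The progressions containing at most two elements of $\cQ_k$ account for at most $6y/T\le\beta y/4$ of its elements. So at least $\beta y/(4T)$ progressions contain a configuration
\begin{equation}\label{eq:config}
P,\ P+id,\ P+jd\in\cQ_k,\qquad0<i<j<T .
\end{equation}
Sum on $k$ and $d$, and select the most frequent pair $(i,j)$. For this fixed pair, \eqref{eq:config} holds for $\succeq Ky^2=xy$ triples $(k,P,d)$.

To each triple attach $h=s(Pk)$ and $g=d\,s(k)$. By \eqref{eq:linear}, the integers $h$, $h+ig$, and $h+jg$ all belong to $\cA$. Given $(h,g)$, there are at most $\tau(g)\preceq1$ choices for $d$ and at most $2y$ choices for $P$. These determine $s(k)=g/d$, then $\sigma(k)=h-Ps(k)$, and then $k=\sigma(k)-s(k)$. So $\succeq x$ different pairs $(h,g)$ occur. Each gives a different solution in $\cA$ of
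\[
(j-i)h_1+ih_2=jh_3,
\]
namely $(h,h+jg,h+ig)$. With $F(\theta)=\sum_{h\in\cA}e(h\theta)$, H\"older's inequality gives
\[
x\preceq\int_0^1F((j-i)\theta)F(i\theta)F(-j\theta)\,d\theta\le\bigg(\int_0^1|F(\theta)|^4\,d\theta\bigg)^{1/2}(\#\cA)^{1/2}.
\]
By \eqref{eq:critical}, the equation $h_1+h_2=h_3+h_4$ therefore has $\succeq x^{3/2}\succeq(\#\cA)^3$ solutions in $\cA$. Lemma \ref{lem:BSG} now supplies a set $\cB\subseteq\cA$ with
\begin{equation}\label{eq:smalldiff}
\#\cB\succeq\sqrt x\qquad\text{and}\qquad\#(\cB-\cB)\preceq\sqrt x .
\end{equation}

\emph{Step 2: $\cB-\cB$ is too large.} There are $\succeq K$ integers $k\le K$ that are rich for this new $\cB$. They are composite, so Lemma \ref{lem:preimage}, with $K$ in place of $x$, shows that $s$ takes $\succeq\sqrt K$ different values on them. (This is the step that fails for products of two primes, where $s(k)$ is always $1$.)

If $k$ is rich, then by \eqref{eq:linear} the set $\cB-\cB$ contains $(P-P')s(k)$ for all $P,P'\in\cQ_k$. So it contains at least $\#\cQ_k-1\succeq y$ positive multiples of $s(k)$. A given positive element $h$ of $\cB-\cB$ arises from at most $\tau(h)\preceq1$ values of $s(k)$. Therefore
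\[
\#(\cB-\cB)\succeq y\sqrt K=\sqrt{xy}.
\]
Comparing with \eqref{eq:smalldiff} gives $\sqrt y\preceq1$. This is false if $\eta$ is small enough, and so \eqref{eq:goal} holds.

\subsection{Proof of Theorem \ref{thm:energy}}
Bound $E(\cG)$ by Proposition \ref{prop:key}, and bound $E(\cT(x)\setminus\cG)$ by \eqref{eq:thin} and Lemma \ref{lem:anatomy}. The triangle inequality gives
\[
E(\cT(x))\ll_A x^{3/2}/(\log x)^A
\]
for every $A$. Since $s$ is injective on squares of primes, the set $\cC$ of all composite $n\le x$ satisfies
\[
E(\cS)^{1/2}\le E(\cC)^{1/2}\le E(\cS)^{1/2}+E(\cT(x))^{1/2}+x^{1/4}.
\]
The asymptotic formula now follows from Lemma \ref{lem:semi}.

\begin{thebibliography}{99}

\bibitem{Booker} A.~R. Booker, \emph{Finite connected components of the aliquot graph}, Math. Comp. \textbf{87} (2018), 2891--2902.

\bibitem{Bourgain} J. Bourgain, \emph{On the dimension of Kakeya sets and related maximal inequalities}, Geom. Funct. Anal. \textbf{9} (1999), 256--282.

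\bibitem{CEP} E.~R. Canfield, P. Erd\H{o}s, and C. Pomerance, \emph{On a problem of Oppenheim concerning ``factorisatio numerorum''}, J. Number Theory \textbf{17} (1983), 1--28.

\bibitem{Ekedahl} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, London, 1974.

\bibitem{HI} D. Hart and A. Iosevich, \emph{Sums and products in finite fields: an integral geometric viewpoint}, Contemp. Math. \textbf{464} (2008), 129--135.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{Kaufman} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

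\bibitem{LPS} N. Lebowitz-Lockard, P. Pollack, and A. Singha Roy, \emph{Distribution mod $p$ of Euler's totient and the sum of proper divisors}, Michigan Math. J. \textbf{74} (2024); arXiv:2105.12850.

\bibitem{Pollack} P. Pollack, \emph{Some arithmetic properties of the sum of proper divisors and the sum of prime divisors}, Illinois J. Math. \textbf{58} (2014), 125--147.

\bibitem{PPT} P. Pollack, C. Pomerance, and L. Thompson, \emph{Divisor-sum fibers}, Mathematika \textbf{64} (2018), 330--342.

\bibitem{PT} P. Pollack and L. Troupe, \emph{Sums of proper divisors follow the Erd\H{o}s--Kac law}, arXiv:2106.10756.

\bibitem{RS} C. Reiher and T. Schoen, \emph{Note on the theorem of Balog, Szemer\'edi, and Gowers}, Combinatorica \textbf{44} (2024); arXiv:2308.10245.

\bibitem{Semchankau} A. Semchankau, \emph{On differences of multiplicative functions and solutions of the equation $n-\varphi(n)=c$}, arXiv:1901.01846.

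\bibitem{ST} E. Szemer\'edi and W.~T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983), 381--392.

\bibitem{Varnavides} P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. \textbf{34} (1959), 358--360.

\bibitem{Wirsing} E. Wirsing, \emph{Bemerkung zu der Arbeit \"uber vollkommene Zahlen}, Math. Ann. \textbf{137} (1959), 316--318.

\end{thebibliography}

\end{document}
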